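\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{{\rm SL}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Asymptotically sharp bounded generation by root elements for Chevalley groups over rings of integers of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected, split Chevalley group of rank $r\geq 2$ and let $R$ be a ring of $S$-integers in a global field. We show that the number of root elements needed to write all elements of $G(R)$ lies between $\dim G+r$ and $\dim G+5r+\log_2r+C$, for an absolute constant $C$. For $\SL_n$ over $\mathbb{Z}$ or over the integers of a global function field, it lies between $n^2+n-2$ and $n^2+2n+\lceil\log_2n\rceil+9$. The earlier upper bounds had the leading term $\frac32n^2$. For $\SL_3$ over these rings, we show that $25$ elementary matrices suffice.
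\end{abstract}

\maketitle

\section{Introduction}

A Chevalley group $G(\Phi,R)$ is \textit{boundedly generated by root elements} if, for some $L$, all of its elements are products of at most $L$ root elements. We call the least such $L$ its \textit{width} and denote it by $w(\Phi,R)$. For $\SL_n(R)$ the root elements are the elementary matrices, and we write $\nu_n(R):=w(A_{n-1},R)$. Over the integers of a number field, the width is finite in rank at least $2$ by work of Carter and Keller \cite{CK83,CK84} and Tavgen \cite{Tavgen}. The groups $\SL_n(\mathbb{F}_q[T])$ were treated by Nica \cite{Nica}, and general function fields by Trost:

\begin{theorem}\cite[Theorem~1.3]{Trost21}\label{trost_thm}
Let $K$ be an extension of degree $k$ of $\mathbb{F}_q(T)$ with field of constants $\mathbb{F}_q$ and ring of integers $R$. There is a constant $L(q,k)$ such that $w(\Phi,R)\leq L(q,k)|\Phi|$ for all irreducible root systems $\Phi$ of rank at least $2$.
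\end{theorem}

The dependence on the field has since been removed, for $\SL_n$ by Trost \cite{Trost24} and in general by Kunyavski\u{\i}, Plotkin and Vavilov. Below, an \textit{arithmetic ring} is a ring of $S$-integers in a global field.

\begin{theorem}\cite[Theorem~A]{KPV}\label{kpv_thm}
For each irreducible root system $\Phi$ of rank at least $2$, there is a constant $L(\Phi)$ such that $w(\Phi,R)\leq L(\Phi)$ for all arithmetic rings $R$.
\end{theorem}

The size of the width has remained unclear. The best upper bounds for $\SL_n$ that we know of all have the form
\[
\nu_n(R)\leq\tfrac12(3n^2-n)+c.
\]
One can take $c=25$ for $\mathbb{Z}$ and $c=29$ for $\mathbb{F}_q[T]$ by \cite{Nica}, and $c=32$ for all function fields by \cite{KPV}. A smaller $c$ is available if $R$ has infinitely many units. The leading term comes from the stable range reduction of Carter and Keller. From below, counting parameters only gives the dimension $\dim G=|\Phi|+r$, where $r$ is the rank.

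Our main result determines the leading term of the width and the order of the next term:

\begin{theorem}\label{main_thm}
There is an absolute constant $C$ such that for every irreducible root system $\Phi$ of rank $r\geq2$ and every arithmetic ring $R$,
\[
|\Phi|+2r\ \leq\ w(\Phi,R)\ \leq\ |\Phi|+6r+\log_2r+C.
\]
\end{theorem}

Thus the factor $L(q,k)$ in Theorem~\ref{trost_thm} can be replaced by $1+O(1/r)$, uniformly in the ring. Neither the number $1$ nor the order of the error term can be improved. For $\SL_n$ the two bounds are closer:

\begin{theorem}\label{sln_thm}
For every arithmetic ring $R$ and every $n\geq3$,
\[
n^2+n-2\ \leq\ \nu_n(R)\ \leq\ n^2+2n+\lceil\log_2n\rceil+\nu_3(R)-16.
\]
\end{theorem}

We also lower the bound for $\nu_3(R)$, which stood at $37$ for $\mathbb{Z}$, at $41$ for $\mathbb{F}_q[T]$ and at $44$ for general function fields. For $\mathbb{Z}$, Nica \cite[Section~3.2]{Nica} asked for such an improvement.

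\begin{theorem}\label{sl3_thm}
Let $R$ be $\mathbb{Z}$ or an arithmetic ring in a global function field. Then $\nu_3(R)\leq25$. Consequently $\nu_n(R)\leq n^2+2n+\lceil\log_2n\rceil+9$ for all $n\geq3$.
\end{theorem}

The stable range reduction spends about $3n$ moves to pass from $\SL_n$ to $\SL_{n-1}$, although the dimension only drops by about $2n$. We instead remove half of the rows at once. This wastes no moves if some off-diagonal block of half the size is invertible, and the main step is to produce such a block with at most $n+1$ moves. Halving arguments with block matrices are familiar from work on commutator width, see Dennis and Vaserstein \cite{DV}. Our pairing of rows and of columns resembles the outer layers of a Bene\v{s} network, which has been used to precondition matrices over fields \cite{Chen}.

The lower bound comes from local obstructions near the maximal torus. Theorem~\ref{sl3_thm} follows the method of Carter and Keller, with the arithmetic lemmas of \cite{Trost24} and a shorter variant of Nica's swindling lemma.

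Section~\ref{sec_basic} fixes notation and collects standard facts. The upper bounds are proved in Section~\ref{sec_upper} and the lower bounds in Section~\ref{sec_lower}. Section~\ref{sec_closing} describes what is left open.

\section{Basic definitions and notions}\label{sec_basic}

\subsection{Arithmetic rings}

\begin{definition}
Let $K$ be a global field and $S$ a finite, non-empty set of places containing the archimedean ones. The \textit{arithmetic ring} defined by $S$ is the ring of elements of $K$ that are integral at all places outside $S$.
\end{definition}

Throughout, $R$ is an arithmetic ring with fraction field $K$, and $\p$ denotes a maximal ideal. The ring $R$ is a Dedekind domain with infinitely many maximal ideals, and only finitely many of them have a residue field below any given size. If $K$ is a function field with field of constants $\mathbb{F}_q$, then $R$ is the integral closure of $\mathbb{F}_q[T]$ for a suitable $T\in K$ \cite[Theorem~14.5]{Rosen}. So in this case we obtain exactly the rings of Theorem~\ref{trost_thm}.

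A vector over $R$ is \textit{unimodular} if its entries generate $R$. Non-zero ideals of $R$ are infinite. Hence finitely many congruence conditions on the arguments of a non-zero polynomial can always be met by a point at which the polynomial does not vanish.

\begin{lemma}\label{line_lemma}
Let $A,B\in R^N$ be linearly independent over $K$, and assume that their entries together generate $R$. Then $A+yB$ is unimodular for infinitely many $y\in R$.
\end{lemma}

\begin{proof}
Let $\delta$ be a non-zero $2\times2$ minor of $(A,B)$. If $\delta\notin\p$, then $A+yB\not\equiv0$ modulo $\p$ for all $y$. For each of the finitely many $\p$ containing $\delta$, require $y\equiv0$ if $A\not\equiv0$ modulo $\p$, and $y\equiv1$ otherwise.
\end{proof}

\subsection{Chevalley groups and root elements}

We write $G(\Phi,\cdot)$ for the simply connected, split Chevalley group scheme of type $\Phi$ and $\varepsilon_\phi(x)$ for its root elements. They generate the subgroup $E(\Phi,\cdot)$. See \cite{Steinberg} for background. A \textit{move} is the multiplication by a root element on the left or on the right.

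In $\SL_n$ we write $E_{ij}(x)$ for the elementary matrices and $E_{ij}$ for the corresponding root subgroups. We set
\[
P^+:=E_{1n}\cdots E_{n-1,n},\qquad P^-:=E_{n1}\cdots E_{n,n-1}.
\]
Both groups are normalized by $\SL_{n-1}(R)\oplus1$. The following is the usual stable range step.

\begin{lemma}\label{stable_lemma}
Let $n\geq3$. Every $g\in\SL_n(R)$ lies in $E_{in}P^-P^+(M\oplus1)P^-$ for some $i<n$ and some $M\in\SL_{n-1}(R)$. In particular $\nu_4(R)\leq\nu_3(R)+10$. Moreover, $\SL_n(R)$ acts transitively on unimodular vectors.
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_n)$ be a unimodular column, for example the last column of $g$. We claim that replacing a suitable $a_i$ by $a_i+xa_n$ makes $(a_1,\dots,a_{n-1})$ unimodular. If these entries all vanish, take $x=1$. Otherwise choose $j<n$ with $a_j\neq0$ and $i<n$ with $i\neq j$. For each $\p$ containing $a_j$, require $x\equiv0$ if $a_i\notin\p$, and $x\equiv1$ otherwise.

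Now an element of $P^-$ makes the last entry $1$. The assertions follow by clearing the last column and the last row.
\end{proof}

\subsection{Independent representatives}

We will use Rado's theorem in the following form.

\begin{theorem}\cite{Rado}\label{rado}
Let $Z_1,\dots,Z_N$ be finite subsets of a vector space, not necessarily distinct. Assume that for each $s$, any $s$ members of this family together span a subspace of dimension at least $s$. Then one can choose one vector from each $Z_i$ so that the $N$ chosen vectors are linearly independent.
\end{theorem}

\section{Upper bounds on the width}\label{sec_upper}

We treat $\SL_3$ first, then $\SL_n$, and then reduce the other classical groups to $\SL_n$.

\subsection{The root system $\Phi=A_2$}

Two statements are needed for Theorem~\ref{sl3_thm}. The first one contains all the number theory.

\begin{lemma}\label{arith_lemma}
Let $R$ be as in Theorem~\ref{sl3_thm} and let $a_1,b_1\in R$ be non-zero and comaximal. Then there are $a_2\in a_1+b_1R$, $b\in b_1+a_2R$, a matrix
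$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(R)$
and an integer $N\geq1$ with
\[
a^N\equiv a_2\bmod bR,\qquad a^N\equiv1\bmod cR.
\]
\end{lemma}

\begin{proof}
Write $\epsilon(x)$ for the exponent of $(R/xR)^*$. It suffices to find $m\geq1$, elements $a_2$ and $b$ in the stated classes with $bR$ maximal, and non-zero $a,c$ such that
\[
a^m\equiv a_2\bmod bR,\qquad bc\equiv-1\bmod aR,\qquad\gcd(\epsilon(b),\epsilon(c))=m.
\]
Indeed, we can then take $d=(1+bc)/a$ and choose $N$ congruent to $m$ modulo $\epsilon(b)$ and to $0$ modulo $\epsilon(c)$.

Let $K$ be a function field with field of constants $\mathbb{F}_q$, and put $m=q-1$. By \cite[Lemma~3.1]{Trost24} and its proof, there are $a_2\in a_1+b_1R$, $b\in b_1+a_2R$ and $a\in R$ such that $bR$ is maximal and $a^m\equiv a_2$ modulo $bR$. In particular $a$ and $b$ are comaximal. For any such pair, \cite[Lemma~3.3]{Trost24} provides an element $c$ with the two remaining properties.

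For $R=\mathbb{Z}$ put $m=2$. By Dirichlet's theorem, there is an odd prime $p\nmid b_1$ with $a_2:=-p\equiv a_1$ modulo $b_1$. We choose an odd prime $\ell$ as follows.
\begin{itemize}
\item If $p\equiv1\bmod4$, take $\ell\equiv b_1\bmod p$ with $\left(\frac{-1}{\ell}\right)=\left(\frac{b_1}{p}\right)$, and put $b=\ell$.
\item If $p\equiv3\bmod4$, pick $\eta=\pm1$ with $\left(\frac{\eta b_1}{p}\right)=1$, take $\ell\equiv\eta b_1\bmod p$, and put $b=\eta\ell$.
\end{itemize}
In both cases $a_2$ is a square modulo $\ell$ by quadratic reciprocity. Choose $a$ with $a^2\equiv a_2\bmod\ell$ and $a\equiv1\bmod(\ell-1)$. Then choose a prime $c$ with $bc\equiv-1\bmod a$ and $c\equiv-1\bmod(\ell-1)$. This gives $\gcd(\ell-1,c-1)=2$.
\end{proof}

The second statement is a matrix identity. The groups $U^\pm$ of upper and lower unitriangular matrices in $\SL_3(R)$ are products of three root subgroups, and $P^\pm\subset U^\pm$ are products of two.

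\begin{proposition}\label{swindle}
Let $u,v,b,c,s\in R$ satisfy $uv-s^2bc=1$, $u\equiv1\bmod cR$ and $u\equiv v\bmod sR$. Then
\[
M_1:=\begin{pmatrix}u&b&0\\s^2c&v&0\\0&0&1\end{pmatrix}\in U^+\cdot P^-P^+P^-P^+\cdot E_{32}E_{21}\cdot U^+U^-.
\]
\end{proposition}

\begin{proof}
By the assumptions we can write $v=1+ck$ and $u^2-1=sh$. A direct computation gives
\[
M_2:=E_{32}(-k-s)E_{12}(-b)E_{23}(-c)\,M_1\,E_{31}(s^2)E_{32}(k)E_{21}(s)
=\begin{pmatrix}u&0&bc\\s&1&-c\\0&-s&v+sc\end{pmatrix}.
\]
So $M_1\in U^+P^-M_2U^-$, and it suffices to show $M_2\in P^-P^+P^-P^+E_{32}E_{21}U^+$. Put
\[
B_0:=\begin{pmatrix}u&h\\s&u\end{pmatrix}\in\SL_2(R),\qquad B:=B_0\oplus1,\qquad
\pi:=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}.
\]
The first two columns of $B^{-1}M_2$ are $(1,0,0)^T$ and $(-h,u,-s)^T$. Hence $(1\oplus B_0)B^{-1}M_2\in U^+$. As $1\oplus B_0=\pi B\pi^{-1}$, this means
\[
M_2\in(B\pi B^{-1})\,\pi^{-1}U^+.
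\]
Next, we have
\[
\pi=E_{32}(1)\cdot E_{23}(-1)\cdot E_{31}(-1)E_{32}(1)\cdot E_{13}(1)\cdot E_{31}(-1)\in P^-P^+P^-P^+P^-.
\]
Since $B$ normalizes $P^\pm$, the matrix $B\pi B^{-1}$ lies in the same product. Its last factor can be absorbed into $U^+$, because $\pi P^-\pi^{-1}=E_{12}E_{13}$. Finally,
\[
E_{21}(1)E_{32}(1)E_{13}(1)E_{23}(-1)\,\pi^{-1}=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}
\]
shows $\pi^{-1}\in P^+E_{32}E_{21}U^+$.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{sl3_thm}]
Let $g\in\SL_3(R)$ and take $M\in\SL_2(R)$ from Lemma~\ref{stable_lemma}. Let $(a_1,b_1)$ be the first row of $M$. If one of its entries vanishes, the other is a unit. Then $M$ is a product of at most $4$ elementary matrices and $g$ of at most $11$.

Otherwise apply Lemma~\ref{arith_lemma} and call the resulting matrix $A$. By the Cayley--Hamilton theorem, $A^N=fI_2+sA$ for some $f,s\in R$. Put $u=f+sa$ and $v=f+sd$. Then $uv-s^2bc=1$ and $u\equiv v$ modulo $sR$. As $A$ is triangular modulo $b$ and modulo $c$, we have
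\[
u\equiv a^N\equiv a_2\bmod bR,\qquad u\equiv a^N\equiv1\bmod cR.
\]
So Proposition~\ref{swindle} applies.

Three column moves turn $(a_1,b_1)$ into $(a_2,b_1)$, $(a_2,b)$ and $(u,b)$. Two elements of $\SL_2(R)$ with the same first row differ by a left factor in $E_{21}$. Hence $M\oplus1\in E_{21}M_1E_{21}E_{12}E_{21}$. Since $\SL_2(R)\oplus1$ normalizes $P^\pm$ and $P^-E_{21}=U^-$, we obtain
\begin{align*}
g&\in E_{i3}\,U^-P^+M_1U^-E_{12}E_{21}\\
&\subset E_{i3}\cdot U^-U^+\cdot P^-P^+P^-P^+\cdot E_{32}E_{21}\cdot U^+U^-\cdot E_{12}E_{21}.
\end{align*}
This is a product of $1+6+8+2+6+2=25$ root subgroups.
\end{proof}

\subsection{The root systems $\Phi=A_{n-1}$}

The main technical step of the paper is the following:

\begin{proposition}\label{block_prop}
Let $n\geq4$, $m:=\lfloor n/2\rfloor$ and $g\in\SL_n(R)$. After at most $2m+1$ moves, the submatrix of $g$ in the rows $m+1,\dots,2m$ and the columns $1,\dots,m$ has determinant $1$.
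\end{proposition}

The parameters of the moves will be chosen with the next lemma. We call a polynomial \textit{multi-affine} if it has degree at most $1$ in each variable.

\begin{lemma}\label{multi_lemma}
Let $F,F'\in R[y_1,\dots,y_N]$ be multi-affine. Assume that
\begin{enumerate}
\item the coefficients of $F$ and $F'$ together generate $R$, and
\item $\Delta_k:=F\cdot\partial F'/\partial y_k-F'\cdot\partial F/\partial y_k\neq0$ for $k=1,\dots,N$.
\end{enumerate}
Then $F(\eta)R+F'(\eta)R=R$ for some $\eta\in R^N$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $F=A+y_NB$ and $F'=A'+y_NB'$, where $A,B,A',B'$ do not involve $y_N$. As $\Delta_N=AB'-A'B\neq0$, the coefficient vectors of the pairs $(A,A')$ and $(B,B')$ are linearly independent over $K$. By Lemma~\ref{line_lemma}, infinitely many substitutions $y_N=\eta_N\in R$ preserve (1). All but finitely many of them keep $\Delta_1,\dots,\Delta_{N-1}$ non-zero. Choose such an $\eta_N$ and apply the induction hypothesis.
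\end{proof}

\begin{proof}[Proof of Proposition~\ref{block_prop}]
Let $e_1,\dots,e_{2m}$ be the standard basis of $R^{2m}$, and let $v_j\in R^{2m}$ consist of the first $2m$ entries of the $j$-th column of $g$. At most one row has been deleted, so modulo any $\p$, any $t$ of the $v_j$ span a space of dimension at least $t-1$. Choose a set $J$ of $2m$ indices such that $(v_j)_{j\in J}$ is a basis of $K^{2m}$. Its determinant is non-zero, so there is a bijection $\sigma:J\to\{1,\dots,2m\}$ with $g_{\sigma(j),j}\neq0$ for all $j\in J$.

\smallskip
\textit{Step 1: Pairing the columns and the rows.}
The set $J$ has at least $m-1$ elements in $\{1,\dots,m\}$ and at least $m\geq2$ elements outside of it. So we can split $J$ into pairs $\{j_k,j'_k\}$, $1\leq k\leq m$, with
\[
j_1,\dots,j_{m-1}\leq m\qquad\text{and}\qquad j_m,j'_m>m.
\]
Let $j_0$ be the element of $\{1,\dots,m\}$ that is different from $j_1,\dots,j_{m-1}$.

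For a bijection $\mu:\{1,\dots,m\}\to\{m+1,\dots,2m\}$, consider the multigraph on $\{1,\dots,2m\}$ with the edges $\{i,\mu(i)\}$ and $\{\sigma(j_k),\sigma(j'_k)\}$. It is a union of two perfect matchings, so its components are cycles, possibly of length $2$. If $i,i'\leq m$ lie on different cycles, then exchanging $\mu(i)$ and $\mu(i')$ merges these cycles. Hence we may choose $\mu$ so that the multigraph is connected.

We now define $2m$ pairs of vectors $Z_k=(z_k,z'_k)$ by
\[
Z_i:=(e_i,-e_{\mu(i)}),\qquad Z_{m+i}:=(v_{j_i},v_{j'_i})\qquad(1\leq i\leq m).
\]
We call the first $m$ of them \textit{row pairs} and the others \textit{column pairs}. For variables $y_1,\dots,y_{2m-1}$ put
\[
w_k:=z_k+y_kz'_k,\qquad D(z):=\det(w_1,\dots,w_{2m-1},z),\qquad F:=D(z_{2m}),\quad F':=D(z'_{2m}).
\]
The polynomials $F$ and $F'$ are multi-affine. Their coefficients are the determinants obtained by choosing one vector from each of $Z_1,\dots,Z_{2m}$. We check the two assumptions of Lemma~\ref{multi_lemma}.

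\smallskip
\textit{Step 2: The coefficients generate $R$.}
Modulo any $\p$, a collection of $a$ row pairs and $t$ column pairs spans a space of dimension at least $\max(2a,2t-1)\geq a+t$. By Theorem~\ref{rado}, some coefficient of $F$ or $F'$ is non-zero modulo $\p$.

\smallskip
\textit{Step 3: The $\Delta_k$ are non-zero.}
We claim that for $0<s<2m$, any $s$ of the pairs span a space of dimension at least $s+1$ over $K$. Suppose that there are $a$ row pairs and $t$ column pairs among them, with index sets $I\subset\{1,\dots,2m\}$ and $J'\subset J$. The dimension is at least $\max(2a,2t)$. It can therefore be at most $s=a+t$ only if $a=t$ and
\[
{\rm span}(v_j\mid j\in J')={\rm span}(e_i\mid i\in I).
\]
This forces $\sigma(J')\subset I$, and so $\sigma(J')=I$. Then no edge of our multigraph leaves $I$. Since $0<|I|=s<2m$, this contradicts connectedness and proves the claim.

Fix $k<2m$. By the claim, the assumption of Theorem~\ref{rado} still holds if we replace $Z_{2m}$ by a second copy of $Z_k$. It also holds if we replace $Z_k$ by a second copy of $Z_{2m}$. Let $W$ be the span of the $w_i$ with $i\neq k$ over the field $K(y):=K(y_1,\dots,y_{2m-1})$. It follows that $\dim W=2m-2$ and that both $Z_k$ and $Z_{2m}$ are bases of $K(y)^{2m}/W$. On this plane,
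\[
(z,z')\mapsto\det(w_1,\dots,w_{k-1},z,w_{k+1},\dots,w_{2m-1},z')
\]
is a non-degenerate alternating form. Write $F=A+y_kB$ and $F'=A'+y_kB'$, where $A,B,A',B'$ do not involve $y_k$. The matrix of the form with respect to the bases $Z_k$ and $Z_{2m}$ is $\left(\begin{smallmatrix}A&A'\\B&B'\end{smallmatrix}\right)$. Thus $\Delta_k=AB'-A'B\neq0$.

\smallskip
\textit{Step 4: The moves.}
By Lemma~\ref{multi_lemma}, we can give the $y_k$ values in $R$ for which $F$ and $F'$ are comaximal. We perform the following $m+(m-1)+2$ moves, in this order.
\begin{itemize}
\item For $i\leq m$, add $y_i$ times row $i$ to row $\mu(i)$.
\item For $i<m$, add $y_{m+i}$ times column $j'_i$ to column $j_i$.
\item Add $x$ times column $j_m$ and $x'$ times column $j'_m$ to column $j_0$.
\end{itemize}
The row moves act on $R^{2m}$ by a map of determinant $1$ that sends $w_i$ to $e_i$ for $i\leq m$. Hence the minor in the rows $m+1,\dots,2m$ and the columns $1,\dots,m$ is now
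\[
\pm\big(D(v_{j_0})+xF+x'F'\big),
\]
where the sign depends only on the order of $j_1,\dots,j_{m-1},j_0$. It equals $1$ for suitable $x,x'\in R$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{sln_thm}]
The case $n=3$ is trivial, and the case $n=4$ is in Lemma~\ref{stable_lemma}. Let $n\geq5$, and put $m=\lfloor n/2\rfloor$ and $n'=n-m\geq3$.

Apply Proposition~\ref{block_prop} to $g\in\SL_n(R)$. Let $B\in\SL_m(R)$ be the resulting block and $A$ the $m\times m$ block above it. Add $(I_m-A)B^{-1}$ times the rows $m+1,\dots,2m$ to the first $m$ rows. This takes $m^2$ moves and turns $A$ into $I_m$. Another $2mn'$ moves clear the first $m$ rows and columns, leaving $I_m\oplus g'$ with $g'\in\SL_{n'}(R)$. Since $m^2+2mn'=n^2-n'^2$, we obtain
\[
\nu_n(R)-n^2-2n\ \leq\ \nu_{n'}(R)-n'^2-2n'+1.
\]
As $\lceil\log_2n'\rceil=\lceil\log_2n\rceil-1$, the bound follows by induction.
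\end{proof}

This also gives the second claim of Theorem~\ref{sl3_thm}.

\subsection{The root systems $\Phi=B_l,C_l$ and $D_l$}

Fix one of these three series, denote its member of rank $l\geq3$ by $\Phi_l$, and put $G_l:=G(\Phi_l,R)$. Here $D_3=A_3$. The aim of this subsection is:

\begin{proposition}\label{classical_prop}
For $l\geq3$, one has $w(\Phi_l,R)\leq|\Phi_l|-l(l-1)+\nu_l(R)+3(l-3)+w(\Phi_3,R)$.
\end{proposition}

The natural representation of $G_l$ has a basis $v_{\pm1},\dots,v_{\pm l}$, together with $v_0$ in type $B$. The weight of $v_i$ is $\chi_i$, where $\chi_{-i}=-\chi_i$, and $\chi_1$ is the highest weight. Rows and columns of group elements refer to this basis. We need three standard facts.
\begin{enumerate}
\item For non-zero indices $i\neq\pm j$, left multiplication by $\varepsilon_{\chi_i-\chi_j}(x)$ adds $\pm x$ times row $j$ to row $i$ and $\pm x$ times row $-i$ to row $-j$. It fixes the other rows.
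\item The roots $\chi_i-\chi_j$ with $i,j>0$ define a subgroup $H_l\cong\SL_l(R)$, which acts on the span of $v_1,\dots,v_l$ in the standard way. It normalizes the groups $N_l^+$ and $N_l^-$ generated by the root subgroups whose roots have positive, respectively negative, coordinate sum. Each of these two groups is a product of $(|\Phi_l|-l(l-1))/2$ root subgroups.
\item Let $l\geq4$ and embed $G_{l-1}$ in $G_l$ using the indices $2,\dots,l$. Let $V^+$ and $V^-$ be generated by the root subgroups whose roots have positive, respectively negative, coefficient at $\chi_1$. Then $G_{l-1}$ normalizes $V^\pm$, and every $g\in G_l$ with $g_{1,1}=1$ lies in $V^-G_{l-1}V^+$. This is the Chevalley--Matsumoto decomposition \cite{Matsumoto,Stein}.
\end{enumerate}
For $g\in G_l$, put $\rho_i(g):=(g_{i,1},\dots,g_{i,l})\in R^l$.

\begin{lemma}\label{three_moves}
For each $g\in G_l$, there is a product $\gamma$ of three root elements such that $\rho_1(\gamma g)$ is unimodular.
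\end{lemma}

\begin{proof}
Write $\rho_i=\rho_i(g)$. Over $K$ and over each $R/\p$, there is a set $I$ containing one of $i,-i$ for each $i=1,\dots,l$, such that $(\rho_i)_{i\in I}$ is a basis. To see this, use the Bruhat decomposition $g=u\dot w\beta$ over the field in question. Here $u$ lies in the negative unipotent subgroup, $\dot w$ normalizes the torus, and $\beta$ lies in the positive Borel subgroup. The element $\dot w\beta$ maps ${\rm span}(v_1,\dots,v_l)$ onto ${\rm span}(v_i\mid i\in I)$ for such a set $I$, and the principal minors of $u$ are $1$.

In particular, there are $a\in\{\pm2\}$ and $c\in\{\pm3\}$ such that $\rho_a$ and $\rho_c$ are independent over $K$. Also, for no $\p$ do both $\rho_a$ and $\rho_{-a}$ vanish modulo $\p$. Two moves with the roots $\chi_1-\chi_{-a}$ and $\chi_1-\chi_a$ fix $\rho_c$ and replace $\rho_1$ by
\[
\rho'=\rho_1+y\rho_{-a}+y'\rho_a\pm yy'\rho_{-1},
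\]
with $y,y'\in R$ arbitrary. The vector $\rho_c$ vanishes modulo only finitely many $\p$. For each of them, one of the choices $(y,y')\equiv(0,0),(1,0),(0,1)$ gives $\rho'\not\equiv0$ modulo $\p$. Moreover, $\rho'\wedge\rho_c$ is a non-zero polynomial in $y,y'$. So we can choose $y,y'$ such that $\rho'$ and $\rho_c$ satisfy the assumptions of Lemma~\ref{line_lemma}. A third move, with the root $\chi_1-\chi_c$, then makes $\rho'$ unimodular.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{classical_prop}]
Let $Q_l^\pm$ be the groups $N_l^\pm H_l$. They contain $V^\pm$ and $Q_{l-1}^\pm$. Let $\Gamma_l$ be the set of products of at most $3(l-3)+w(\Phi_3,R)$ root elements of $G_l$. We show by induction that
\[
G_l=\Gamma_lQ_l^-Q_l^+.
\]
This suffices, because $Q_l^-Q_l^+=N_l^-N_l^+H_l$.

The case $l=3$ is trivial. Let $l\geq4$ and $g\in G_l$, and choose $\gamma$ as in Lemma~\ref{three_moves}. By Lemma~\ref{stable_lemma}, there is $h\in H_l$ with $(\gamma gh)_{1,1}=1$. By fact (3) and the induction hypothesis,
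\[
\gamma gh\in V^-\Gamma_{l-1}Q_{l-1}^-Q_{l-1}^+V^+=\Gamma_{l-1}V^-Q_{l-1}^-Q_{l-1}^+V^+\subset\Gamma_{l-1}Q_l^-Q_l^+.
\]
Since $\gamma^{-1}\Gamma_{l-1}\subset\Gamma_l$ and $h\in Q_l^+$, the claim follows.
\end{proof}

\subsection{Finishing the proof of the upper bound in Theorem~\ref{main_thm}}

By Theorem~\ref{kpv_thm}, an absolute constant bounds $w(\Phi,R)$ for all $\Phi$ of rank between $2$ and $8$. This covers the exceptional root systems, and it bounds $\nu_3(R)$ and $w(\Phi_3,R)$. For $\Phi=A_r$, the upper bound in Theorem~\ref{sln_thm} reads
\[
w(\Phi,R)\leq|\Phi|+3r+\lceil\log_2(r+1)\rceil+\nu_3(R)-13.
\]
For $\Phi=B_r,C_r,D_r$ with $r\geq3$, combining that bound with Proposition~\ref{classical_prop} gives
\[
w(\Phi,R)\leq|\Phi|+6r+\lceil\log_2r\rceil+w(\Phi_3,R)+\nu_3(R)-25.
\]
This proves the upper bound in all cases.

\section{Lower bounds on the width}\label{sec_lower}

In this section, $\Phi$ is an irreducible root system of rank $r$ and
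\[
L:=|\Phi|+2r-1.
\]
For a sequence $\gamma=(\gamma_1,\dots,\gamma_L)$ of roots, put
\[
f_\gamma(x):=\varepsilon_{\gamma_1}(x_1)\cdots\varepsilon_{\gamma_L}(x_L).
\]
We show that every such map misses an element modulo a power of almost every $\p$.

\begin{proposition}\label{local_prop}
For each $\gamma\in\Phi^L$ there is an integer $M\geq1$ with the following property. For all but finitely many $\p$, some element of $E(\Phi,R/\p^M)$ is not of the form $f_\gamma(x)$ with $x\in(R/\p^M)^L$.
\end{proposition}

We recall the big cell, see \cite[II.1.9]{Jantzen}. Let $\alpha_1,\dots,\alpha_r$ be the simple roots. The map $s\mapsto h(s):=\prod_jh_{\alpha_j}(s_j)$ identifies $\mathbb{G}_m^r$ with the split maximal torus $\mathbb{T}$, and each $h(s)$ is a product of root elements. For a fixed order of the roots,
\begin{equation}\label{big_cell}
(y,s)\mapsto\prod_{\alpha<0}\varepsilon_\alpha(y_\alpha)\cdot h(s)\cdot\prod_{\alpha>0}\varepsilon_\alpha(y_\alpha)
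\end{equation}
is an isomorphism from $\mathbb{A}^{\Phi}\times\mathbb{G}_m^r$ onto an open subscheme $\Omega$ of the group. Conjugation by $t\in\mathbb{T}$ multiplies $y_\alpha$ by $\alpha(t)$ and fixes $s$.

\begin{proof}[Proof of Proposition~\ref{local_prop}]
The open set $f_\gamma^{-1}(\Omega)$ contains $0$. On it, the coordinates of $f_\gamma(x)$ are regular functions $y_\alpha(x)$ and $s_j(x)$, which we view as elements of $K(x_1,\dots,x_L)$.

\smallskip
\textit{Step 1: Algebraic relations.}
Call $I\subset\{1,\dots,L\}$ a \textit{frame} if $|I|=r$ and the roots $\gamma_i$, $i\in I$, are linearly independent. For a frame $I$, the functions $x_i$ ($i\in I$), $y_\alpha(x)$ and $s_j(x)$ are $L+1$ in number, so they are algebraically dependent over $K$. Let $P_I\in R[X_I,Y,S]$ be a non-zero relation between them.

Grade this polynomial ring by the root lattice, with $\deg X_i=\gamma_i$, $\deg Y_\alpha=\alpha$ and $\deg S_j=0$. For $t\in\mathbb{T}(\overline K)$, the substitution $x_i\mapsto\gamma_i(t)x_i$ conjugates $f_\gamma(x)$ by $t$. By the linear independence of characters, each homogeneous component of $P_I$ is again a relation. So we may assume that $P_I$ is homogeneous.

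As the $\gamma_i$, $i\in I$, are independent, the exponent of $Y$ in a monomial of $P_I$ then determines the exponent of $X_I$. Thus
\begin{equation}\label{relation}
P_I=\sum_{m\in\mathcal{M}_I}Y^m\,X_I^{e(I,m)}\,p_{I,m}(S)
\end{equation}
with a finite, non-empty set $\mathcal{M}_I$ of exponents and non-zero polynomials $p_{I,m}\in R[S]$.

Choose positive integers $N_\alpha$ such that $m\mapsto\langle N,m\rangle:=\sum_\alpha N_\alpha m_\alpha$ is injective on each $\mathcal{M}_I$. Let $m_I\in\mathcal{M}_I$ be the point where this function is smallest, and put $M:=1+\max_\alpha N_\alpha$.

\smallskip
\textit{Step 2: Torus elements that need a frame.}
For each subset $\Psi\subset\Phi$ of rank less than $r$, choose a non-zero weight $\omega_\Psi$ orthogonal to $\Psi$. Consider, over any field, the Weyl module that has $\omega_\Psi$ as an extremal weight. For $\psi\in\Psi$ and $k\geq1$, the vector $\omega_\Psi+k\psi$ is longer than $\omega_\Psi$, so it is not a weight of this module. Hence all $\varepsilon_\psi(x)$ fix the weight space of $\omega_\Psi$ pointwise. It follows that
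\begin{equation}\label{character}
\omega_\Psi(h(s))=1\quad\text{whenever $h(s)$ is a product of root elements with roots in $\Psi$.}
\end{equation}
Note that $\omega_\Psi(h(S))$ is a non-constant Laurent monomial in $S$.

\smallskip
\textit{Step 3: The element.}
The Laurent polynomial
\[
Q(S):=\prod_{I}p_{I,m_I}(S)\cdot\prod_\Psi\big(\omega_\Psi(h(S))-1\big)
\]
is non-zero. For all but finitely many $\p$, it stays non-zero modulo $\p$, and $R/\p$ is so large that $Q$ does not vanish on all of $((R/\p)^*)^r$. Fix such a $\p$. Choose units $s_1,\dots,s_r$ of the local ring $R_\p$ such that $Q(s)$ is a unit, and let $\varpi$ be a uniformizer of $R_\p$. Let $g\in E(\Phi,R_\p)$ be the element \eqref{big_cell} with this $s$ and with $y_\alpha=\varpi^{N_\alpha}$.

Assume for contradiction that $f_\gamma(x)\equiv g$ modulo $\p^M$ for some $x\in R^L$. Then $f_\gamma(x)\equiv h(s)$ modulo $\p$. As $\Omega$ is open, $f_\gamma(x)$ lies in $\Omega(R_\p)$, and its coordinates agree with those of $g$ modulo $\p^M$. Therefore
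\[
{\rm ord}_\p\,y_\alpha(x)=N_\alpha,\qquad s_j(x)\equiv s_j\bmod\p.
\]
By \eqref{character} and the choice of $s$, the set $\{\gamma_i\mid x_i\notin\p\}$ has rank $r$. So there is a frame $I$ such that all $x_i$, $i\in I$, are units of $R_\p$.

Now evaluate \eqref{relation} at $x$. The term for $m_I$ has order exactly $\langle N,m_I\rangle$, and all other terms have larger order. Thus the sum is non-zero, although $P_I$ is a relation. This contradiction shows that the image of $g$ in $E(\Phi,R/\p^M)$ is as required.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main_thm} and~\ref{sln_thm}]
The set $\Phi^L$ is finite. By Proposition~\ref{local_prop}, we can choose pairwise distinct maximal ideals $\p_\gamma$, integers $M_\gamma$ and elements $g_\gamma\in E(\Phi,R/\p_\gamma^{M_\gamma})$ such that $g_\gamma$ is not a value of $f_\gamma$.

Write $g_\gamma$ as a product of root elements. Lift their parameters to elements of $R$ that vanish modulo $\p_{\gamma'}^{M_{\gamma'}}$ for all $\gamma'\neq\gamma$. The product of all these lifts is an element $g\in G(\Phi,R)$ that reduces to $g_\gamma$ for every $\gamma$. So $g$ is not a value of any $f_\gamma$. As parameters may be zero, $g$ is not a product of $L$ or fewer root elements. Hence $w(\Phi,R)\geq|\Phi|+2r$. For $\Phi=A_{n-1}$, this number is $n^2+n-2$.
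\end{proof}

\section{Closing remarks}\label{sec_closing}

We have not determined the coefficient of the second term. The quotient $(w(\Phi,R)-\dim G)/r$ lies between $1$ and $2+o(1)$ in type $A$, and between $1$ and $5+o(1)$ in the other classical types. We do not know whether it converges, and in particular whether $\nu_n(R)=n^2+n+o(n)$. The exact value of $\nu_3(R)$ also remains open. For the rings of Theorem~\ref{sl3_thm}, it lies between $10$ and $25$.

Theorem~\ref{sl3_thm} is of interest when $R$ has finitely many units. Otherwise $\SL_2(R)$ is itself boundedly generated by root elements, and the bounds for it recalled in \cite{KPV} give $\nu_3(R)\leq15$. This value can be inserted in Theorem~\ref{sln_thm}. The constant $C$ in Theorem~\ref{main_thm} depends only on the widths in small rank. It is explicit wherever the constants of \cite{KPV} are, which includes all function fields.

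Finally, the proofs of Propositions~\ref{block_prop} and~\ref{classical_prop} use only that $R$ is an infinite Dedekind domain. The upper bound in Theorem~\ref{sln_thm} therefore holds for every such ring for which $\nu_3(R)$ is finite.

\end{document}
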